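# Universal Bounds on the Deployment Gain of Cellular Networks with Uniform and Clustered Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hexagonal grid is commonly assumed to be the best arrangement of base stations (BSs), and its gain over the Poisson point process (PPP) is quoted as the most that planning can deliver. We prove a converse that nearly matches this belief. For every stationary BS process and every path-loss exponent $\alpha>2$, the mean interference-to-signal ratio is at least that of a single circular cell with a reflecting wall. No regularity, independence or ergodicity is assumed. For $\alpha=4$, the largest possible deployment gain therefore lies between the hexagonal value of 3.61 dB and 3.74 dB. The proof writes the interference as a field emitted by the cell boundaries and applies a rearrangement inequality there. The same reflecting cell bounds two further quantities: the interference seen by users clustered around the BSs in discs of arbitrary sizes, and the high-threshold coverage probability without fading. In the latter case the hexagonal grid is within 0.03 dB of the bound for $\alpha=4$. Exact optimality of the grid is not proved.

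## I. Introduction

The performance of a cellular network depends on where its BSs lie, relative both to one another and to the users. Stochastic geometry has quantified this dependence one model at a time. The PPP provides the baseline [2], [3], and Saha, Afshang and Dhillon [1] showed that coverage improves substantially when the BSs sit at the centers of user clusters. Each such result shows what one kind of deployment achieves. None shows what cannot be achieved, so it remains unclear how much better placement could add. This paper supplies a bound that holds for all deployments at once and is nearly attained.

### A. Related Works

The effect of BS placement on the signal-to-interference ratio (SIR) is well summarized by a horizontal shift of the SIR distribution, called the deployment gain [4]. Haenggi [5] showed that its low-threshold limit is determined by the mean interference-to-signal ratio (MISR). Ganti and Haenggi [6] identified the high-threshold limit and found that the low-threshold shift approximates the entire distribution well. It is stated in [5], without proof, that the hexagonal gain is the maximum achievable. That gain was given there as about 3.4 dB and later evaluated as 3.6099 dB for $\alpha=4$ [7]. The MISR is also the other-cell interference factor of power-controlled CDMA [8].

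Series for the hexagonal grid [9] and fluid approximations [10] are available, and regular grids have been compared with one another and with random layouts [11]. To our knowledge, none of this work gives a comparable bound over all placements.

A second line of work concerns point configurations of minimal energy. A recent preprint [12] gives a proof that the triangular lattice minimizes every completely monotone pair energy at fixed density. Computer-assisted calibrations on Voronoi cells have been announced for the Coulomb energy [13]. These results do not settle the cellular question, for two reasons. The MISR is not a pair energy, since each interferer is weighted by the serving distance. It is also scale invariant, so fixing the density does not fix the local spacing. We do not use [12] or [13].

Several classical ideas do enter our work. The reflecting cell goes back to Wigner and Seitz [14]. Lemma 3 uses the charge smearing of Onsager [15] and of Lieb and Narnhofer [16], which Rosenfeld applied to screened potentials [17] and Lieb and Oxford used with variable radii [18]. We combine it with the nonstationary covariance kernels of Paciorek and Schervish [19]. We have not seen the boundary rearrangement behind our main theorem (Lemma 2) elsewhere.

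### B. Contributions and Outcomes

*1) A Converse for All Deployments:* Theorem 1 shows that every stationary deployment with uniform users satisfies

$$
\mathrm{MISR}\ \ge\ M=\frac{2^{3-\alpha}}{\Gamma(\alpha/2)^2}\int_0^1\!\!\int_0^\infty r^{\alpha+1}z^{\alpha-1}\,\frac{K_1(z)}{I_1(z)}\,I_0(zr)\,dz\,dr ,
$$

where $I_n$ and $K_n$ are the modified Bessel functions. The theorem also covers users whose density increases toward the serving BS. Corollary 1 turns it into an outage bound under Rayleigh fading that is uniform over deployments.

*2) Clustered Users and High Thresholds:* Theorem 2 bounds the MISR of the Matérn user model of [1], for arbitrary BS processes and cluster radii, when users are served by their cluster centers. Theorem 3 bounds coverage without fading, including in $K$-tier networks with arbitrary powers and arbitrary dependence between tiers.

*3) System Design Insights:* For $\alpha=4$ and uniform users, no equal-power layout improves on the hexagonal MISR by more than 0.13 dB. Larger gains must come from another source, such as correlation between users and BSs, and Theorems 1 and 2 limit those gains as well.

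*4) What Is Not Proved:* A small gap to the hexagonal grid remains. For uniform users our bounds are nearly tight at low and high thresholds, but we give no comparably tight bound in between. Shadowing and thermal noise are not modeled.

## II. System Model

### A. BS Deployment

A *deployment* is a simple, stationary, almost surely nonempty point process $\Phi\subset\mathbb R^2$ of intensity $\lambda\in(0,\infty)$. All BSs have the same power unless stated otherwise. We write $\mathbb E^0$ for the Palm expectation and $\langle\xi\rangle$ for the intensity of a stationary random measure $\xi$.

We use the *mass transport principle*: if the law of a random measure on $\mathbb R^2\times\mathbb R^2$ is invariant under joint shifts, its two marginals have the same intensity. This follows by summing over pairs of unit squares.

Let $D(u)$ be the distance from $u$ to the nearest BS. Let $\rho_x(\theta)$ be the distance from $x\in\Phi$ to the boundary of its Voronoi cell along the unit vector $e_\theta$. For a point $u=x+re_\theta$ of that cell, put $\rho(u)=\rho_x(\theta)$. Inside $\mathbb E$, all fields are evaluated at the origin. The Campbell–Mecke formula gives, for $\psi\ge0$,

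$$
\mathbb E\,\psi(D,\rho)=\lambda\,\mathbb E^0\int_0^{2\pi}\!\!\int_0^{\rho_0(\theta)}\psi\big(r,\rho_0(\theta)\big)\,r\,dr\,d\theta. \tag{1}
$$

Taking $\psi=1$ shows that $\rho_0(\theta)$ is finite almost everywhere. It also follows from (1) that $D/\rho$ has density $2r$ on $[0,1]$ and is independent of $\rho$, whatever the deployment.

### B. User Distribution

We consider two models.

(i) *Distance-dependent users.* Given $\Phi$, users have intensity $\omega(D(u))$, with $0<\mathbb E\,\omega(D)<\infty$, and connect to the nearest BS. Uniform users correspond to $\omega\equiv1$. The choice $\omega(r)=r^{-\gamma}$ with $0<\gamma<2$ concentrates users around the BSs.

(ii) *Matérn clusters.* Each BS $x$ serves the users of a disc $b(x,\mathcal R_x)$, and all discs have the same user density. The radii are positive stationary marks that may depend on $\Phi$ in any way. We write $p=\lambda\,\mathbb E^0[\pi\mathcal R_0^2]$ and assume $p\le1$. When each disc lies in its own cell, $p$ is the area fraction of the clusters and the association is the maximum-power rule of [1].

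### C. Channel Model and User Association

The path loss is $r^{-\alpha}$ with $\alpha>2$, and $\delta=2/\alpha$. A user at $u$ served by $x$ has the interference-to-signal ratio

$$
\mathrm{ISR}(u)=\sum_{y\in\Phi\setminus\{x\}}\frac{|u-x|^\alpha}{|u-y|^\alpha}.
$$

The MISR is its mean at the typical user. In model (i) it equals $\mathbb E[\omega(D)\,\mathrm{ISR}]/\mathbb E\,\omega(D)$. The SIR without fading is $\overline{\mathrm{SIR}}=1/\mathrm{ISR}$.

Under independent Rayleigh fading, the coverage probability of a uniform user at threshold $\tau$ is

$$
\mathtt P_c(\tau)=\mathbb E\prod_{y\ne x}\Big(1+\tau\frac{D^\alpha}{|y|^\alpha}\Big)^{-1}. \tag{2}
$$

Thus $1-\mathtt P_c(\tau)\sim\tau\,\mathrm{MISR}$ as $\tau\to0$ whenever the MISR is finite. The PPP has MISR equal to $2/(\alpha-2)$, and the *deployment gain* is $G_0=2/\big((\alpha-2)\,\mathrm{MISR}\big)$ [5].

## III. Screened Interference Fields

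This section reduces the power law to screened kernels and proves two inequalities for them. We use the following standard identities [20]:

$$
I_0'=I_1,\qquad K_0'=-K_1,\qquad (rI_1)'=rI_0,\qquad r\,(I_0K_1+I_1K_0)=1, \tag{3}
$$

$$
r^{-\alpha}=c_\alpha\int_0^\infty m^{\alpha-1}K_0(mr)\,dm,\qquad c_\alpha=\frac{2^{2-\alpha}}{\Gamma(\alpha/2)^2}. \tag{4}
$$

The kernel $G(u)=K_0(|u|)/2\pi$ is the Green function of $1-\Delta$ and has integral one. We write $G\xi$ for its convolution with $\xi$.

### A. The Mirror Cell

Let $q(z)=K_1(z)/I_1(z)$. This function is decreasing, since $q'(z)=-1/(zI_1(z)^2)$. The field $K_0(zr)+q(z)I_0(zr)$ has zero slope at $r=1$. Its second term is therefore the wave that a reflecting unit circle sends back toward a source at its center. Superposing these waves as in (4) gives the following quantities.

**Definition 1** (Mirror cell). For $0\le r\le1$, let

$$
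H(r)=c_\alpha r^\alpha\int_0^\infty z^{\alpha-1}q(z)I_0(zr)\,dz,
$$

$$
M=\int_0^1H(r)\,2r\,dr,\qquad Z=c_\alpha\int_0^\infty z^{\alpha-1}q(z)\,dz .
$$

Here $H(r)$ is the ISR at radius $r$ in the mirror cell, $M$ is its MISR, and $Z$ is the interference at its center. The integrals converge because $q(z)\sim2/z^2$ at zero and $q(z)\sim\pi e^{-2z}$ at infinity.

### B. Interference as a Field of the Cell Boundaries

Define two stationary measures on the Voronoi edges by

$$
\int g\,d\nu=\sum_{x\in\Phi}\int_0^{2\pi}g\big(x+\rho_x(\theta)e_\theta\big)\,d\theta,\qquad \kappa=D\,I_1(D)\,\nu .
$$

Then $\langle\nu\rangle=2\pi\lambda$. The screened interference is $J(u)=\sum_{y\ne x}K_0(|u-y|)$, where $x$ is the BS nearest to $u$. For $R>0$, put $q_R(r)=q(\max\{r,R\})$ and

$$
f_R(r)=\begin{cases}1-RK_1(R)I_0(r),& r\le R,\\ RI_1(R)K_0(r),& r\ge R.\end{cases}
$$

By (3), $f_R$ is nonnegative and continuously differentiable. It is the potential of a disc: $f_R(|\cdot|)=G\mathbf 1_{b(0,R)}$.

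**Lemma 1.** *Almost surely:*

*(a)* $G\kappa\le I_0(D)$ *everywhere;*

*(b)* $J=G\big(q(D)\kappa\big)$ *almost everywhere;*

*(c)* $G\mathbf 1_{\{D\le R\}}=f_R(D)+RI_1(R)\,G\big(q_R(D)\kappa\big)$ *everywhere.*

*Proof:* See Appendix A.

By part (b), all interferers can be replaced exactly by sources on the cell boundaries, with a strength that depends only on $D$. The next lemma compares their field with the one obtained by reflecting each ray at its own endpoint.

**Lemma 2** (Boundary rearrangement). *Let $\phi$ be nonincreasing with $0\le\phi\le q$, and let $J_\phi=G(\phi(D)\kappa)$. For every nondecreasing $F\ge0$,*

$$
\mathbb E\big[F(D)\,J_\phi\big]\ \ge\ \mathbb E\big[F(D)\,\phi(\rho)\,I_0(D)\big]. \tag{5}
$$

*Proof:* See Appendix B.

**Remark 1.** The two sides of (5) are equal for constant $F$, so both models contain the same total interference. In the true network, some of it passes from short rays to long rays, where it reaches users with weaker signals. No length scale is fixed in this comparison, which is why it applies to deployments with arbitrarily uneven density.

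### C. Interference at the BSs

The second inequality lets every BS measure distance in its own unit.

**Lemma 3.** *Let $a_x>0$ be stationary marks with $\lambda\,\mathbb E^0[\pi a_0^2]=1$. For every $z>0$,*

$$
\lambda\,\mathbb E^0\Big[\pi a_0^2\sum_{y\in\Phi\setminus\{0\}}K_0\big(z|y|/a_0\big)\Big]\ \ge\ q(z). \tag{6}
$$

*Proof:* See Appendix C.

## IV. Coverage Analysis

### A. The Maximum Deployment Gain

**Theorem 1** (No deployment beats the mirror cell). *Let $\alpha>2$ and let $\Phi$ be any deployment. If $r^\alpha\omega(r)$ is nondecreasing, then*

$$
\mathbb E\big[\omega(D)\,\mathrm{ISR}\big]\ \ge\ \mathbb E\big[\omega(D)\,H(D/\rho)\big]. \tag{7}
$$

*In particular, for $\omega(r)=r^{-\gamma}$ with $0\le\gamma<2$,*

$$
\mathrm{MISR}\ \ge\ (2-\gamma)\int_0^1H(r)\,r^{1-\gamma}\,dr. \tag{8}
$$

*For uniform users,*

$$
\mathrm{MISR}\ge M\qquad\text{and}\qquad G_0\le\frac{2}{(\alpha-2)M}.
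$$

*Proof:* Fix $m>0$ and apply Lemmas 1(b) and 2, with $\phi=q$, to the dilated process $m\Phi$. For every nondecreasing $F\ge0$, this gives

$$
\mathbb E\Big[F(D)\sum_{y\ne x}K_0(m|y|)\Big]\ \ge\ \mathbb E\big[F(D)\,q(m\rho)\,I_0(mD)\big].
$$

Take $F(r)=r^\alpha\omega(r)$ and integrate against $c_\alpha m^{\alpha-1}dm$. By (4), the left side becomes $\mathbb E[\omega(D)\,\mathrm{ISR}]$. The substitution $z=m\rho$ turns the right side into $\mathbb E[\omega(D)H(D/\rho)]$. This proves (7).

For $\omega(r)=r^{-\gamma}$, we have $\mathbb E D^{-\gamma}\le1+\lambda\int_{b(0,1)}|u|^{-\gamma}du<\infty$. Write $D^{-\gamma}=\rho^{-\gamma}(D/\rho)^{-\gamma}$ and divide (7) by $\mathbb ED^{-\gamma}$. Since $D/\rho$ is independent of $\rho$ and has density $2r$, the factor $\mathbb E\rho^{-\gamma}$ cancels and (8) follows. ∎

A bound on a mean does not rule out deployments, tuned to each threshold, in which a few users absorb most of the interference. The next result rules them out as $\tau\to0$.

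**Corollary 1** (Uniform outage bound). *There is a constant $C$, depending only on $\alpha$, such that under Rayleigh fading*

$$
M\tau-C\tau^{2-\delta}\ \le\ \inf_\Phi\big(1-\mathtt P_c(\tau)\big)\ \le\ \mathrm{MISR}_{\rm hex}\,\tau,\qquad 0<\tau\le1,
$$

*where $\mathrm{MISR}_{\rm hex}$ is the MISR of the hexagonal grid.*

*Proof:* See Appendix D.

### B. Matérn Clusters of Arbitrary Sizes

**Theorem 2.** *In user model (ii), every deployment and every choice of radii satisfy*

$$
\mathrm{MISR}\ \ge\ \frac1p\int_0^{\sqrt p}H(r)\,2r\,dr. \tag{9}
$$

*Moreover, if every user has $\overline{\mathrm{SIR}}\ge\tau$, then $\tau H(\sqrt p)\le1$.*

*Proof:* If a disc contains a second BS with positive probability, the MISR is infinite and the ISR is unbounded. We may therefore assume that this does not occur.

Put $a_x=\mathcal R_x/\sqrt p$. For $r<\sqrt p$, let $A_x(r)$ be the average ISR on the circle of radius $ra_x$ around $x$. The average of $K_0(m|u-y|)$ over $|u|=s<|y|$ equals $I_0(ms)K_0(m|y|)$. Hence, by (4),

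$$
A_0(r)=c_\alpha r^\alpha\int_0^\infty z^{\alpha-1}I_0(zr)\sum_{y\ne0}K_0\big(z|y|/a_0\big)\,dz .
$$

Lemma 3 gives $\lambda\,\mathbb E^0[\pi a_0^2A_0(r)]\ge H(r)$. Integrating against $2r\,dr/p$ over $(0,\sqrt p)$ proves (9). If $A_0(r)\le1/\tau$ almost surely, the same inequality gives $H(r)\le1/\tau$, and we let $r\uparrow\sqrt p$. ∎

**Remark 2.** If all radii are equal, (9) also holds for arbitrary stationary BS powers $P_x$, and thus for any number of tiers. Indeed, mass transport replaces the factor $P_y/P_x$ in each pair term by $\frac12(P_y/P_x+P_x/P_y)\ge1$. For equal radii, the theorem of [12] would give the exact hexagonal constant. The content of Theorem 2 is that the radii may be unequal and adapted to the deployment.

### C. High Thresholds

**Theorem 3.** *For uniform users, every deployment and every $\tau>1$,*

$$
\mathbb P\big(\overline{\mathrm{SIR}}>\tau\big)\ \le\ \frac{(Z\tau)^{-\delta}}{(1-\tau^{-\delta})^2}. \tag{10}
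$$

*For a network of $K$ jointly stationary tiers, with any power for each tier and maximum-power association, the same bound holds with an extra factor $K$.*

*Proof:* See Appendix E.

For the hexagonal grid, the left side of (10) is asymptotic to $(Z_{\rm hex}\tau)^{-\delta}$. Here $Z_{\rm hex}=\sum_{y\ne0}|y|^{-\alpha}$, with the sum taken over the triangular lattice of cell area $\pi$. The horizontal gap between the grid and the bound therefore tends to $Z_{\rm hex}/Z$.

## V. Numerical Results and Discussions

### A. Evaluation of the Constants

Write $Z(s)$ for the constant $Z$ at exponent $s$. Integrating by parts and expanding $I_0$ gives

$$
Z(s)=\frac{c_s}{s}\int_0^\infty\frac{z^{s-1}}{I_1(z)^2}\,dz,\qquad
M=\sum_{k\ge0}\Big(\frac{(\alpha/2)_k}{k!}\Big)^2\frac{Z(\alpha+2k)}{\alpha/2+k+1},
$$

where $(\cdot)_k$ is the rising factorial. For $\alpha=4$, the first terms are $0.1942$, $0.1311$, $0.0611$, $0.0240$, $0.0085$, $0.0028$ and $0.0009$, and $M\approx0.423$.

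The hexagonal values come from expanding $|u-y|^{-\alpha}$ in powers of $u/y$, integrating over the hexagon and summing over the lattice, in the manner of [9]. The entries below are ordinary numerical evaluations of explicit formulas, and no proof depends on them.

**Table I. The bounds and the hexagonal grid**

| $\alpha$ | $M$ | $\mathrm{MISR}_{\rm hex}$ | Hexagonal $G_0$ (dB) | Bound on $G_0$ (dB) | $Z$ | $Z_{\rm hex}$ | $Z_{\rm hex}/Z$ (dB) |
|---|---|---|---|---|---|---|---|
| 3 | 0.882 | 0.898 | 3.48 | 3.56 | 1.594 | 1.597 | 0.01 |
| 4 | 0.423 | 0.435 | 3.61 | 3.74 | 0.5826 | 0.5860 | 0.03 |
| 5 | 0.281 | 0.293 | 3.58 | 3.75 | 0.2668 | 0.2698 | 0.05 |
| 6 | 0.213 | 0.224 | 3.48 | 3.70 | 0.1311 | 0.1336 | 0.08 |

The hexagonal gain at $\alpha=4$ agrees with the value reported in [7].

### B. Tightness of the Bounds

In Table I, the gap in $G_0$ grows from 0.08 dB to 0.21 dB. Leading-order calculations show that it stays small at both extremes:

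- As $\alpha\downarrow2$, $(\alpha-2)M\to1$ and $(\alpha-2)\mathrm{MISR}_{\rm hex}\to5\pi/(9\sqrt3)$, a gap of 0.03 dB.
- As $\alpha\to\infty$, $\alpha M\to1$ and $\alpha\,\mathrm{MISR}_{\rm hex}\to10/9$, a gap of 0.46 dB.

For a periodic deployment, Lemma 1(a) is an equality. The only loss in Theorem 1 is then the rearrangement step, which reflects the variation of $D$ along the cell boundaries.

### C. Gain from User Clustering

Consider equal clusters on the hexagonal grid that just touch, so that $p=\pi/\sqrt{12}$. For $\alpha=4$ their MISR is 0.326, while (9) gives 0.320.

As $p\to0$, the bound (9) behaves like $Zp^{\alpha/2}/(1+\alpha/2)$, and the grid attains the same expression with $Z_{\rm hex}$ in place of $Z$. Concentrating the users on one tenth of the area is therefore worth $5\alpha$ dB in this regime. Replacing the grid by any other layout is worth at most the last column of Table I.

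## VI. Conclusion

We have shown that a circular cell with a reflecting wall bounds the mean interference of every stationary cellular network, for every path-loss exponent above two. At the usual exponents, this determines the maximum deployment gain to within one or two tenths of a decibel. The same cell bounds networks with clustered users and the high-threshold tail of the SIR without fading.

Two questions remain. The first is whether the last fraction of a decibel can be removed. This would require using the fact that planar cells have at most six sides on average, as is done for the Coulomb energy in [13]. The second is whether the mirror cell bounds the SIR distribution of uniform users at every threshold.

## Appendix

### A. Proof of Lemma 1

Let $f$ be one of $I_0$, $K_0$ and $f_R$. Put $\mathcal Lf=f-f''-f'/r$ and $b=-\lim_{r\to0}rf'(r)$. Apply Green's formula to $f(D)$ and a test function on each Voronoi cell. Since $D$ is continuous, the terms containing the normal derivative of the test function cancel between adjacent cells. On the boundary of a cell, $\partial_nD\,ds=D\,d\theta$. Hence, in the sense of distributions,

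$$
(1-\Delta)f(D)=(\mathcal Lf)(D)+2\pi b\,\Phi+Df'(D)\,\nu. \tag{11}
$$

*(a)* For $f=I_0$, the right side of (11) is $\kappa$. Since $I_0(D)\ge0$, the maximum principle shows that $I_0(D)$ dominates the potential of $\kappa$ formed with the Dirichlet Green function of any disc. These Green functions increase to $G$, so $G\kappa\le I_0(D)$ almost everywhere.

*(b)* For $f=K_0$, the right side of (11) is $2\pi\Phi-q(D)\kappa$. We have $q(D)\kappa=DK_1(D)\nu\le\nu$. Also $K_0(D)\le2\pi G\Phi$, which has mean $2\pi\lambda$. All terms thus have finite intensity and are almost surely tempered. On tempered distributions, $1-\Delta$ has the inverse $G$. Therefore $K_0(D)=2\pi G\Phi-G(q(D)\kappa)$, which is (b).

*(c)* For $f=f_R$, we have $b=0$, $\mathcal Lf_R=\mathbf 1_{\{r<R\}}$ and $f_R'(r)=-RI_1(R)\,q_R(r)\,I_1(r)$. Inverting $1-\Delta$ in the same way gives (c) almost everywhere.

Finally, $\kappa$ and $q_R(D)\kappa$ have locally bounded densities with respect to length on a locally finite family of edges. The contribution of nearby edges to their potentials is therefore continuous. The contribution of distant edges is continuous by dominated convergence, because the potentials are finite almost everywhere and $G(u-v)/G(u'-v)$ is bounded for nearby $u,u'$ and distant $v$. The other terms in (a) and (c) are also continuous, so both statements hold everywhere. ∎

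### B. Proof of Lemma 2

Functions of one variable inside $\langle\cdot\rangle$ are evaluated at $D$. By (1) and $\int_0^sI_0(r)\,r\,dr=sI_1(s)$, for $0<R\le\infty$,

$$
\mathbb E\big[\phi(\rho)I_0(D);\,D\le R\big]=\big\langle\phi\,(D\wedge R)\,I_1(D\wedge R)\,\nu\big\rangle. \tag{12}
$$

Since $\int G=1$, mass transport and the case $R=\infty$ give

$$
\mathbb EJ_\phi=\langle\phi\kappa\rangle=\mathbb E\big[\phi(\rho)I_0(D)\big]\le2\pi\lambda. \tag{13}
$$

Now fix $R<\infty$. By mass transport, the symmetry of $G$ and Lemma 1(c),

$$
\mathbb E[J_\phi;\,D\le R]=\big\langle\phi\,(G\mathbf 1_{\{D\le R\}})\,\kappa\big\rangle
=\langle\phi f_R\,\kappa\rangle+RI_1(R)\,\big\langle\phi\,G(q_R\kappa)\,\kappa\big\rangle. \tag{14}
$$

Both $\phi$ and $q_R$ are nonincreasing. Hence, for $s=D(v)$ and $t=D(v')$,

$$
\phi(s)q_R(t)+\phi(t)q_R(s)\ \le\ \phi(s)q_R(s)+\phi(t)q_R(t).
$$

Multiply by the symmetric measure $G(v-v')\,\kappa(dv)\,\kappa(dv')$ and take the intensity of the first marginal. By mass transport, the two terms on each side contribute equally. Together with Lemma 1(a), this gives

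$$
\big\langle\phi\,G(q_R\kappa)\,\kappa\big\rangle\ \le\ \big\langle\phi\,q_R\,(G\kappa)\,\kappa\big\rangle\ \le\ \big\langle\phi\,q_R\,I_0\,\kappa\big\rangle. \tag{15}
$$

Next, we have the identity

$$
sI_1(s)\big[f_R(s)+RI_1(R)\,q_R(s)\,I_0(s)\big]=(s\wedge R)\,I_1(s\wedge R).
$$

For $s\le R$ the bracket equals one. For $s\ge R$ the identity is the Wronskian relation in (3). Substituting (15) into (14) and comparing with (12), we obtain

$$
\mathbb E[J_\phi;\,D\le R]\ \le\ \mathbb E\big[\phi(\rho)I_0(D);\,D\le R\big].
$$

Subtracting this from the finite identity (13) proves (5) for $F=\mathbf 1_{(R,\infty)}$. The case $R=0$ is (13) itself. Since $D$ has no atoms, the general case follows from $F=\int_0^\infty\mathbf 1_{\{F>t\}}\,dt$. ∎

### C. Proof of Lemma 3

Put $w_x=a_x^2$. For a pair $x,y$, put $\bar w=(w_x+w_y)/2$ and $\bar m=z/\sqrt{\bar w}$.

*Step 1: symmetrization.* The function $s\mapsto K_0(\sqrt s)$ is convex, so its perspective $w\mapsto wK_0(z|y|/\sqrt w)$ is convex. By mass transport, convexity and $\bar w\ge w_0w_y/\bar w$, the left side of (6) is at least

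$$
\lambda\,\mathbb E^0\sum_{y\ne0}\pi\,\frac{w_0w_y}{\bar w}\,K_0(\bar m|y|). \tag{16}
$$

*Step 2: smearing.* Let $\beta_a$ be the uniform probability density on $b(0,a)$, and let $\iota(s)=2I_1(s)/s$. The average of $K_0(m|u-y|)$ over $|u|=r$ is

$$
I_0\big(m\min\{r,|y|\}\big)\,K_0\big(m\max\{r,|y|\}\big)\ \le\ I_0(mr)\,K_0(m|y|).
$$

Hence $K_0(m|\cdot|)*\beta_a\le\iota(ma)\,K_0(m|\cdot|)$.

The product formula $\iota(s)=\prod_k(1+s^2/\xi_k^2)$, where the $\xi_k$ are the positive zeros of the Bessel function $J_1$, shows that $\log\iota(\sqrt s)$ is concave. Since $\bar m^2w_x$ and $\bar m^2w_y$ have mean $z^2$, we get $\iota(\bar ma_x)\,\iota(\bar ma_y)\le\iota(z)^2$. Define, also for $x=y$,

$$
Q_{xy}=\pi\,\frac{w_xw_y}{\bar w}\,\big(K_0(\bar m|\cdot|)*\beta_{a_x}*\beta_{a_y}\big)(x-y).
$$

Then (16) is at least $\iota(z)^{-2}\,\lambda\,\mathbb E^0\sum_{y\ne0}Q_{0y}$.

*Step 3: a sum of squares.* Let $g_t(u)=(4\pi t)^{-1}e^{-|u|^2/4t}$. Substituting $t=s(w_x+w_y)$ in $K_0(m|\cdot|)=2\pi\int_0^\infty e^{-m^2t}g_t\,dt$ gives

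$$
Q_{xy}=4\int_0^\infty e^{-2z^2s}\int_{\mathbb R^2}\psi_{x,s}\,\psi_{y,s}\,du\,ds,\qquad \psi_{x,s}=g_{sw_x}*\mathbf 1_{b(x,a_x)}.
$$

The stationary field $\Psi_s=\sum_x\psi_{x,s}$ has mean $\lambda\,\mathbb E^0[\pi a_0^2]=1$. By the Campbell–Mecke formula and Jensen's inequality,

$$
\lambda\,\mathbb E^0\sum_{y\in\Phi}Q_{0y}=4\int_0^\infty e^{-2z^2s}\,\mathbb E\Psi_s^2\,ds\ \ge\ \frac2{z^2}.
$$

*Step 4: the diagonal.* By scaling and the formula for $f_z$,

$$
Q_{00}=\pi w_0\,\frac{2\pi}{(\pi z^2)^2}\int_{b(0,z)}f_z(|u|)\,du=\pi w_0\,\frac2{z^2}\big(1-2K_1(z)I_1(z)\big).
$$

Subtracting this term gives $\lambda\,\mathbb E^0\sum_{y\ne0}Q_{0y}\ge4K_1(z)I_1(z)/z^2$. Dividing by $\iota(z)^2=4I_1(z)^2/z^2$ yields $q(z)$. ∎

### D. Proof of Corollary 1

The upper bound follows from (2) for the hexagonal grid and the inequality $1-\prod_i(1+t_i)^{-1}\le\sum_it_i$.

For the lower bound, fix $0<\varepsilon\le1$. Let $J^{(m)}$ be the field $J_\phi$ of the process $m\Phi$, with $\phi=q_\varepsilon$, evaluated at the origin. Put

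$$
Y=c_\alpha D^\alpha\int_0^\infty m^{\alpha-1}J^{(m)}\,dm .
$$

Since $q_\varepsilon\le q$, Lemma 1(b) and (4) give $Y\le\mathrm{ISR}$ almost surely.

We first show that $Y$ is bounded. For the process $m\Phi$, the set of points within distance $\varepsilon$ of a BS lies at distance at least $mD-1$ from the origin. By Lemma 1(c), $f_\varepsilon\ge0$ and $I_1(\varepsilon)\ge\varepsilon/2$,

$$
J^{(m)}\le2\varepsilon^{-2}\,k(mD),\qquad k(z)=\int_{|v|\ge z-1}G(v)\,dv .
$$

The function $k$ is bounded and decays exponentially. Hence $Y\le C_1\varepsilon^{-2}$, where $C_1=2c_\alpha\int_0^\infty z^{\alpha-1}k(z)\,dz$.

Next, apply Lemma 2 as in the proof of Theorem 1. It shows that $\mathbb EY$ is at least the constant $M$ computed with $q_\varepsilon$ in place of $q$. By (3), $q(z)I_0(z)\le1/(zI_1(z))\le2/z^2$. Therefore

$$
\mathbb EY\ \ge\ M-c_\alpha\int_0^\varepsilon z^{\alpha-1}q(z)I_0(z)\,dz\ \ge\ M-C_2\varepsilon^{\alpha-2},\qquad C_2=\frac{2c_\alpha}{\alpha-2}.
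$$

Finally, the product in (2) is at most $(1+\tau\,\mathrm{ISR})^{-1}$. Hence

$$
1-\mathtt P_c(\tau)\ \ge\ \mathbb E\frac{\tau Y}{1+\tau Y}\ \ge\ \frac{\tau\,(M-C_2\varepsilon^{\alpha-2})}{1+C_1\tau\varepsilon^{-2}}.
$$

Taking $\varepsilon=\tau^{1/\alpha}$ proves the claim with $C=MC_1+C_2$. ∎

### E. Proof of Theorem 3

Let $S_x=\sum_{y\ne x}|x-y|^{-\alpha}$, which is almost surely finite and positive. For $n>0$, put $a_x=s\min\{S_x^{-1/\alpha},n\}$, with the constant $s$ chosen so that $\lambda\,\mathbb E^0[\pi a_0^2]=1$. Integrating (6) against $c_\alpha z^{\alpha-1}dz$ gives

$$
Z\ \le\ \lambda\,\mathbb E^0\big[\pi a_0^{2+\alpha}S_0\big]\ \le\ s^\alpha .
$$

Hence $\lambda\pi\,\mathbb E^0\min\{S_0^{-\delta},n^2\}=s^{-2}\le Z^{-\delta}$. Letting $n\to\infty$,

$$
\lambda\pi\,\mathbb E^0\big[S_0^{-\delta}\big]\ \le\ Z^{-\delta}. \tag{17}
$$

We now bound the area covered by a BS at the origin, identifying $\mathbb R^2$ with $\mathbb C$. Put

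$$
\pi_y=\frac{|y|^{-\alpha}}{S_0},\qquad \mu_1=\sum_y\frac{\pi_y}{y},\qquad \mu_2=\sum_y\frac{\pi_y}{|y|^{2}} .
$$

The $\pi_y$ sum to one, and $|\mu_1|^2\le\mu_2\le S_0^\delta$. By Jensen's inequality,

$$
\mathrm{ISR}(u)=|u|^\alpha S_0\sum_y\pi_y\,|1-u/y|^{-\alpha}\ \ge\ |u|^\alpha S_0\big(1-2\,\mathrm{Re}(\mu_1u)+\mu_2|u|^2\big)^{-\alpha/2}.
$$

Let $\sigma=(\tau S_0)^{-\delta}$ and $\eta=\sigma\mu_2$, so that $\eta\le\tau^{-\delta}<1$. Every point with $\mathrm{ISR}(u)<1/\tau$ satisfies

$$
(1-\eta)|u|^2+2\sigma\,\mathrm{Re}(\mu_1u)<\sigma .
$$

This set is a disc, and its squared radius is

$$
\frac{\sigma}{1-\eta}+\frac{\sigma^2|\mu_1|^2}{(1-\eta)^2}\ \le\ \frac{\sigma}{(1-\tau^{-\delta})^2}.
$$

The coverage probability is $\lambda$ times the mean area covered by the typical BS, so (10) follows from (17).

In a $K$-tier network, a user covered by a BS of tier $k$ remains covered when the other tiers are switched off. The argument above then applies to tier $k$ alone, and a union bound over the tiers completes the proof. ∎
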